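\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{algorithm,caption}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newcommand{\xhdr}[1]{\vspace{1.5mm}\noindent{\bf #1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\loss}{\mathsf{loss}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\alg}{\textnormal{\textsc{Dom-Chain}}}
\newcommand{\hedge}{\textnormal{\textsc{Hedge}}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
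\newtheorem{fact}{Fact}

\title{The Price of a Smooth Adversary\\ in General Decision Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $\sigma$-smooth adversary may change the data distribution in every round, provided that its density stays below $1/\sigma$. In classification, in regression and, most recently, in bilateral trade, such an adversary has turned out to be essentially no harder than i.i.d.\ data. We determine how much of this phenomenon holds for an arbitrary decision problem with bounded rewards and full feedback.

Every problem that can be learned to accuracy $\delta$ from $\delta^{-p}$ i.i.d.\ samples, $p\ge2$, admits regret $O\big((T^{p}\log\frac1\sigma)^{1/(p+1)}\big)$ against an adaptive smooth adversary. No uniform convergence, convexity or continuity is needed. Up to factors poly-logarithmic in $T$, this rate is the best possible for every $p\ge 2$ and every $\sigma\le 1/2$ for which it is below $T$. In particular, a $\sqrt T$ rate on i.i.d.\ data always yields a $T^{2/3}$ rate against a smooth adversary, and sometimes nothing better, even if the adversary is oblivious and all densities are at most $2$.

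The upper bound comes from a form of algorithmic chaining in which consecutive levels are linked by dominance instead of proximity. For profit maximization in bilateral trade, the same algorithm has regret $O(\sqrt{T\log(T/\sigma)}\log T)$.
\end{abstract}

\section{Introduction}

Many decision problems are easy when the data are i.i.d.\ and impossible when they are adversarial. The smooth adversary is a standard model between these extremes: it picks a new distribution in each round, but the density of that distribution with respect to a base measure may not exceed $1/\sigma$. The recurring finding is that this adversary is as easy as i.i.d.\ data, up to logarithmic factors. This was shown for binary classification by \citet{HRS24} and for regression by \citet{BDGR22}.

\citet{DDFS26} reached the same conclusion, as far as the time horizon is concerned, for profit maximization in bilateral trade. They obtained regret $O(\sigma^{-1}\sqrt T\log T)$, matching the $\tilde O(\sqrt T)$ i.i.d.\ rate of \citet{DDFS25}. Their result lies outside the existing general theory, which relies on uniform convergence: the class of mechanisms has infinite fat-shattering dimension, and uniform convergence fails for it. They also point out that their two $\sqrt T$ bounds have very different proofs. This raises the question that we study.

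\begin{center}
\emph{What does an i.i.d.\ learning rate, by itself, imply about the regret against a smooth adversary?}
\end{center}

\subsection{Our Result}

We answer this question for arbitrary action sets and arbitrary rewards in $[0,1]$. Fix $p\ge2$, $T\ge2$ and $\sigma\in(0,1/2]$, and let
\begin{equation}\label{eq:rate}
\eps_\star=\min\Big\{1,\Big(\frac{\log(1/\sigma)}{T}\Big)^{\frac1{p+1}}\Big\}.
\end{equation}
Consider all problems whose i.i.d.\ sample complexity is at most $\delta^{-p}$ at every accuracy $\delta$, and let $R^\star$ be the largest minimax regret that any of them has against a $\sigma$-smooth adversary. We prove that
\[
\frac{c\,\eps_\star T}{\log^4T}\;\le\;R^\star\;\le\;C\,\eps_\star T
\]
for absolute constants $c,C>0$. In other words, if $n(\eps)=\eps^{-p}$ samples give accuracy $\eps$, then about $n(\eps)\cdot\log(1/\sigma)/\eps$ rounds give average regret $\eps$, and both extra factors are necessary.

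The upper bound (Theorem~\ref{thm:upper}) holds against adaptive adversaries, and the i.i.d.\ learner only has to work on $\sigma/2$-smooth distributions. On a finite outcome space $\cZ$ it yields a converse to online-to-batch conversion: regret $O((T^p\log|\cZ|)^{1/(p+1)})$ on arbitrary sequences.

The lower bound (Theorem~\ref{thm:lower}) holds against an oblivious adversary, for a problem that is easy under \emph{every} i.i.d.\ distribution. The principle that smooth adversaries are as easy as i.i.d.\ data is therefore false in general. There is a single problem with regret $\tilde O(\sqrt T)$ on i.i.d.\ data and $\tilde\Omega(T^{2/3})$ on independent data with densities at most $2$ (Corollary~\ref{cor:single}).

Our algorithm, \alg, also gives a simple sufficient condition for avoiding this loss (Theorem~\ref{thm:chain}). If, for each $\delta$, some $\exp(\tilde O(1/\delta))$ actions include a $\delta$-optimal one for every $\sigma/2$-smooth distribution, then the regret is $\tilde O(\sqrt T)$. Bilateral trade meets this condition. As an application, we replace the factor $1/\sigma$ of \citet{DDFS26} by $\sqrt{\log(T/\sigma)}$ and allow the adversary to be adaptive (Corollary~\ref{cor:trade}). All our results are information-theoretic; \alg\ is not computationally efficient.

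\subsection{Technical Challenges}

\xhdr{There Is No Net.} A learnable problem need not have finite metric covers, since it may contain any number of useless actions. What a learner does provide is a \emph{$\delta$-complete set}, that is, a set containing a $\delta$-optimal action for every smooth distribution. We show that $n$ samples give such a set with log-cardinality about $n\log(1/\sigma)$. Running \hedge\ on it gives regret about $\delta T+\sqrt{Tn}$, which is $T^{3/4}$ for $n=\delta^{-2}$. Standard chaining does not improve on this, because the elements of a fine complete set need not be close to those of a coarse one.

\xhdr{Chaining by Dominance.} By duality, each fine action is dominated up to $\delta$ by a \emph{mixture} of coarse actions. The difference between the two may have large variance, but only in rounds in which the mixture earns correspondingly more. We therefore play the coarse mixture with a small probability, and its extra reward pays for the variance term in the regret. The mixtures are too numerous to be the nodes of a tree. Instead, we link the levels by Markov kernels and regularize the entropy of the distribution induced on each level.

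\xhdr{Making the Order Matter.} For the lower bound, the adversary poses many small learning tasks one after the other. An i.i.d.\ distribution could pose all of them at once, and we must make that harmless. We place the tasks at the leaves of a binary tree and let an action skip any subtree for a fee. Entering a subtree is worthwhile only if the distribution reveals the solutions of all the tasks in its left sibling. An i.i.d.\ learner thus gets nearly all the relevant solutions for free, while an online learner receives each one only after it has had to solve the task.

\subsection{Additional Related Work}

\xhdr{Smoothed Online Learning.} The model goes back to \citet{RST11}. The general upper bounds depend on the VC or fat-shattering dimension \citep{HRS24,BDGR22} or on transductive regret \citep{BHS23}. Recent work treats unknown base measures, oracle efficiency and weaker forms of smoothness \citep{Bla25,VBRS26,BSR26}. Outside supervised learning, a problem can be learnable without uniform convergence \citep{SSSS10}, and we are not aware of an earlier bound that uses only the sample complexity.

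The closest separation is that of \citet{RST24}, who give a PAC-learnable multiclass problem that is not learnable in the smoothed model. There, only the covariates are smooth; the labels are unbounded and depend on future covariates. When the whole outcome is smooth, as it is in bilateral trade and here, no such qualitative gap exists (Section~\ref{sec:complete}), and the question is one of rates. As in their construction, our hard data encode prefixes of a secret string.

\xhdr{Algorithmic Chaining.} Chaining algorithms were developed by \citet{GG15} and \citet{CGGG17}, and combined with smoothness by \citet{DDFS26}. The closest idea to ours is due to \citet{HZFOW20}. For first-price auctions, they chain over a tree in which every node has a ``good expert'' whose reward is pointwise within $\delta$ of the others, and they pay $\sqrt{T\delta\log K}$ at a node with $K$ children. We obtain the same cost per level without a tree, a metric or pointwise dominance. One-sided covers are also chained in recent work on multiclass learning \citep{AB26}. Multi-scale entropic regularizers appear in \citet{BCLL19} and \citet{AA20}.

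\xhdr{Complete Classes.} Complete sets are an approximate version of the complete classes of \citet{Wal50}, and Lemma~\ref{lem:dominance} is the classical duality between best responses and mixed dominance \citep[see also][]{Pea84}. Running a learner on synthetic data to get a small set of candidates is a known device in private and agnostic learning \citep{BNS19,HKLM22}.

\section{Model and Preliminaries}

A \emph{decision problem} consists of an action set $\cA$, a standard Borel outcome space $\cZ$ with a known probability measure $\mu$, and a measurable reward $r:\cA\times\cZ\to[0,1]$. For a distribution $\cD$ on $\cZ$, let $r(a,\cD)=\E_{z\sim\cD}\,r(a,z)$ and $\opt(\cD)=\sup_a r(a,\cD)$. An action is \emph{$\delta$-optimal} for $\cD$ if $r(a,\cD)\ge\opt(\cD)-\delta$. We extend $r$ linearly to finite mixtures of actions. Logarithms are natural unless a base is shown, and all constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

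\xhdr{Smooth Distributions.} A distribution $\cD$ is \emph{$\sigma$-smooth} if $\cD(S)\le\mu(S)/\sigma$ for all measurable $S$. These distributions form a convex set, which grows as $\sigma$ decreases.

\begin{definition}[Sample Complexity]
Let $n_\sigma(\delta)$ be the least $n$ for which some randomized learner, given $n$ i.i.d.\ samples from any $\sigma$-smooth $\cD$, outputs a $\delta$-optimal action with probability at least $2/3$. Define $n_0(\delta)$ in the same way, with $\cD$ ranging over all distributions on $\cZ$.
\end{definition}

Clearly $n_\sigma\le n_0$. The failure probability can be reduced to $\beta$ by running the learner $O(\log(1/\beta))$ times and comparing the outputs on $O(\delta^{-2}\log(1/\beta))$ fresh samples. Hence $n_0(\delta)=\tilde O(\delta^{-2})$ implies regret $\tilde O(\sqrt T)$ on i.i.d.\ data. The converse is online-to-batch conversion.

\xhdr{Regret.} In round $t=1,\dots,T$, the adversary picks a $\sigma$-smooth distribution $\cD_t$ based on the earlier rounds. The learner, who does not see $\cD_t$, picks an action $a_t$. Then $z_t\sim\cD_t$ is drawn and revealed, and the learner earns $r(a_t,z_t)$. The regret is
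\[
R_T=\E\Big[\sup_{a\in\cA}\sum_{t=1}^T r(a,\cD_t)-\sum_{t=1}^T r(a_t,z_t)\Big].
\]
The adversary is \emph{oblivious} if it fixes $\cD_1,\dots,\cD_T$ in advance. In that case $R_T$ is the regret studied by \citet{DDFS26}.

\section{The Complete Sets}\label{sec:complete}

\begin{definition}[Complete Sets]
A finite set $C\subseteq\cA$ is \emph{$(\delta,\sigma)$-complete} if it contains a $\delta$-optimal action for every $\sigma$-smooth distribution. We write $N_\sigma(\delta)$ for the least value of $\log|C|$ over such sets.
\end{definition}

The i.i.d.\ learner enters our upper bound only through the following lemma.

\begin{lemma}[From Learners to Complete Sets]\label{lem:complete}
For all $\delta,\sigma\in(0,1]$,
\[
N_\sigma(2\delta)\le(2n_\sigma(\delta)+1)\log(1/\sigma)+2\log(9/\delta).
\]
\end{lemma}
\begin{proof}
Let $n=n_\sigma(\delta)$, and let $\pi$ be the law of the learner's output on a sample from $\mu^n$. A $\sigma$-smooth $\cD$ satisfies $\mu^n\ge\sigma^n\cD^n$, so $\pi$ gives mass at least $\sigma^n/2$ to the $\delta$-optimal actions for $\cD$. Let $\varphi_\cD(a)$ be the number $2+(r(a,\cD)-\opt(\cD))/\delta$, clipped to $[0,1]$. Then $\E_\pi\varphi_\cD\ge\sigma^n/2$, and $\varphi_\cD(a)>0$ only if $a$ is $2\delta$-optimal for $\cD$.

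Draw $a_1,\dots,a_M$ independently from $\pi$, and let $s_1,\dots,s_M$ be independent random signs. Symmetrization and the contraction inequality \citep{LT91} give
\[
\E\sup_\cD\Big(\E_\pi\varphi_\cD-\frac1M\sum_j\varphi_\cD(a_j)\Big)\le\frac2{\delta M}\,\E\sup_\cD\sum_js_j\big(r(a_j,\cD)-\opt(\cD)\big).
\]
The suprema range over $\sigma$-smooth distributions, and they are measurable because $L^2(\mu)$ is separable. The density of each such $\cD$ has $L^2(\mu)$-norm at most $\sigma^{-1/2}$. By Cauchy--Schwarz, the right-hand side is thus at most
\[
\frac2{\delta M}\Big(\sigma^{-1/2}\,\E\Big\|\sum_js_j\,r(a_j,\cdot)\Big\|_{L^2(\mu)}+\E\Big|\sum_js_j\Big|\Big)\le\frac4{\delta\sqrt{\sigma M}}.
\]
This is less than $\sigma^n/2$ for $M=\lfloor64\delta^{-2}\sigma^{-2n-1}\rfloor+1\le81\delta^{-2}\sigma^{-2n-1}$. Hence some realization has $\sum_j\varphi_\cD(a_j)>0$ for all $\cD$ simultaneously, and this realization is $(2\delta,\sigma)$-complete.
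\end{proof}

The lemma already settles learnability. \hedge\ on a $(\delta,\sigma)$-complete set $C$ has regret $\delta T+O(\sqrt{T\log|C|})$, by its usual guarantee and Azuma's inequality. Together with online-to-batch conversion, this shows that three conditions are equivalent: sublinear regret is achievable, $n_\sigma(\delta)<\infty$ for all $\delta$, and $N_\sigma(\delta)<\infty$ for all $\delta$. The optimal rate needs two further properties.

\begin{lemma}[Dominance]\label{lem:dominance}
Let $C$ be $(\delta,\sigma)$-complete. For every $a\in\cA$ there is a mixture $P(a)$ of actions in $C$ such that $r(P(a),\cD)\ge r(a,\cD)-\delta$ for all $\sigma$-smooth $\cD$.
\end{lemma}
\begin{proof}
As $\cD$ varies, the vectors $\big(r(a',\cD)-r(a,\cD)+\delta\big)_{a'\in C}$ form a convex subset of $\mathbb R^C$. By completeness, this set does not meet the open negative orthant. A separating hyperplane gives a nonzero, nonnegative vector whose inner product with all these vectors is nonnegative. Normalize it to obtain $P(a)$.
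\end{proof}

The second property is that dominance on a slightly larger family of distributions controls the variance. This is why we use $\sigma/2$ in place of $\sigma$.

\begin{lemma}[Dominance Bounds the Variance]\label{lem:variance}
Let $g:\cZ\to[-2,2]$ have nonnegative mean under every $\sigma/2$-smooth distribution. Then $\E_\cD[g^2]\le6\,\E_\cD[g]$ for every $\sigma$-smooth $\cD$.
\end{lemma}
\begin{proof}
The distribution proportional to $(1+\ind{g<0})\,\cD$ is $\sigma/2$-smooth. Therefore $\E_\cD[g]-\E_\cD[g^-]\ge0$, where $g^-=\max\{-g,0\}$. It follows that $\E_\cD[g^2]\le2\,\E_\cD|g|=2\,\E_\cD[g+2g^-]\le6\,\E_\cD[g]$.
\end{proof}

\section{Dominance Chaining}

Fix a depth $H\ge0$ and let $\delta_h=2^{-h}$. For $1\le h\le H$ set
\[
N_h=\max\{1,N_{\sigma/2}(\delta_h)\},\qquad\gamma_h=\sqrt{\frac{3N_h}{T\delta_h}},\qquad\eta_h=\frac{\gamma_h}6 .
\]
The sequence $\gamma_h$ is increasing. We assume for now that it is bounded by $1$, and we put $\gamma_0=0$ and $\gamma_{H+1}=1$. Sums over $h$ run from $1$ to $H$ unless stated otherwise.

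\xhdr{The Hierarchy.} Let $C_0=\{a_0\}$ for an arbitrary action $a_0$; this set is $(1,\sigma/2)$-complete. For $h\ge1$, let $C_h$ be a smallest $(\delta_h,\sigma/2)$-complete set. For $a\in C_h$, let $P_h(a)$ be the mixture on $C_{h-1}$ given by Lemma~\ref{lem:dominance}, and define the \emph{residual}
\[
\Delta_h(a,z)=r(P_h(a),z)-r(a,z)+\delta_{h-1}\in[-2,2].
\]
Each function $\Delta_h(a,\cdot)$ satisfies the hypothesis of Lemma~\ref{lem:variance}. For $h=H,\dots,1$ in this order, we delete from $C_{h-1}$ the actions that get no mass from any $P_h(a)$ with $a\in C_h$. This leaves $C_H$ and the remaining residuals unchanged.

A \emph{chain} is a tuple $x=(x_0,\dots,x_H)$, where $x_h$ is a distribution on $C_h$ and
\[
x_{h-1}=\sum_{a\in C_h}x_h(a)\,P_h(a)\qquad\text{for }1\le h\le H.
\]
A chain is determined by $x_H$. The chains form a polytope $\cX$, which contains a point with all coordinates positive thanks to the deletions.

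\xhdr{The Algorithm: \alg.} The algorithm follows the regularized leader on $\cX$, treating the residuals as losses and using the regularizer
\[
\psi(x)=\sum_h\frac1{\eta_h}\sum_{a\in C_h}x_h(a)\log x_h(a).
\]
It then plays a mixture of all the levels of the current chain. For $x\in\cX$, this mixture is
\begin{equation}\label{eq:mix}
\hat x=\sum_{h=0}^H(\gamma_{h+1}-\gamma_h)\,x_h=x_H+\sum_{h=1}^H\gamma_h\,(x_{h-1}-x_h).
\end{equation}
The first expression shows that $\hat x$ is a probability distribution. The second is the one that cancels the variance terms. We write $\Delta_h^t\in\mathbb R^{C_h}$ for the vector $\Delta_h(\cdot,z_t)$, and $\bar\Delta_h^t$ for its mean under $\cD_t$.

\begin{algorithm}[ht]
\begin{algorithmic}
\State Construct the sets $C_h$ and the mixtures $P_h$
\For{round $t=1,\dots,T$}
\State Let $x^t$ minimize $F_t(x)=\psi(x)+\sum_{s<t}\sum_h\ip{x_h}{\Delta^s_h}$ over $x\in\cX$
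\State Play $a_t\sim\hat x^t$ and observe $z_t$
\EndFor
\end{algorithmic}
\caption*{\alg}
\end{algorithm}

\xhdr{The Analysis of \alg.} We first bound the regret on the residuals, up to a multiplicative error on each level.

\begin{lemma}[Regret on the Residuals]\label{lem:residual}
Let $y\in\cX$ be any chain, possibly depending on the whole history. Then
\[
\E\sum_t\sum_h(1-\gamma_h)\ip{x^t_h}{\bar\Delta^t_h}\le\E\sum_t\sum_h(1+\gamma_h)\ip{y_h}{\bar\Delta^t_h}+2\sum_h\frac{N_h}{\eta_h}.
\]
\end{lemma}
\begin{proof}
All coordinates of $x^t$ are positive, because $s\log s$ has slope $-\infty$ at $0$. First-order optimality gives
\[
F_t(x)\ge F_t(x^t)+\sum_h\eta_h^{-1}\KL(x_h\|x_h^t)\qquad\text{for all }x\in\cX.
\]
We have $\eta_h|\Delta_h|\le1$, and $e^s\le1+s+s^2$ for $s\le1$. By the Gibbs variational principle,
\[
\ip{x_h}{\Delta^t_h}+\eta_h^{-1}\KL(x_h\|x^t_h)\ge-\eta_h^{-1}\log\ip{x^t_h}{e^{-\eta_h\Delta^t_h}}\ge\ip{x^t_h}{\Delta^t_h-\eta_h(\Delta^t_h)^2},
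\]
where exponentials and squares are taken coordinatewise. The two displays imply
\[
\min F_{t+1}\ge\min F_t+\sum_h\ip{x^t_h}{\Delta^t_h-\eta_h(\Delta^t_h)^2}.
\]
Sum over $t$, and use $\min F_{T+1}\le F_{T+1}(y)$ and $-\sum_hN_h/\eta_h\le\psi\le0$, to get
\begin{equation}\label{eq:ftrl}
\sum_t\sum_h\ip{x^t_h}{\Delta^t_h-\eta_h(\Delta^t_h)^2}\le\sum_t\sum_h\ip{y_h}{\Delta^t_h}+\sum_h\frac{N_h}{\eta_h}.
\end{equation}
Both $x^t$ and $\cD_t$ are fixed before $z_t$ is drawn. By Lemma~\ref{lem:variance} and $6\eta_h=\gamma_h$, the left-hand side of \eqref{eq:ftrl} has expectation at least $\E\sum_{t,h}(1-\gamma_h)\ip{x^t_h}{\bar\Delta^t_h}$.

For the right-hand side, fix $h$ and $a\in C_h$. Lemma~\ref{lem:variance} also gives
\[
\E_{z_t\sim\cD_t}\,e^{\eta_h\Delta^t_h(a)}\le1+\eta_h\bar\Delta^t_h(a)+6\eta_h^2\bar\Delta^t_h(a)\le e^{\eta_h(1+\gamma_h)\bar\Delta^t_h(a)}.
\]
Hence $S_h(a)=\sum_t\big(\Delta^t_h(a)-(1+\gamma_h)\bar\Delta^t_h(a)\big)$ satisfies $\E\,e^{\eta_hS_h(a)}\le1$. By Jensen's inequality, $\E\ip{y_h}{S_h}\le\E\max_aS_h(a)\le N_h/\eta_h$. Substituting this into \eqref{eq:ftrl} proves the lemma.
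\end{proof}

\begin{theorem}\label{thm:chain}
For every decision problem, every $\sigma\in(0,1]$ and every $H\ge0$, \alg\ with a suitable depth at most $H$ guarantees, against every adaptive $\sigma$-smooth adversary,
\[
R_T\le2^{1-H}\,T+14\sum_{h=1}^H\sqrt{T\,2^{-h}N_h}.
\]
\end{theorem}
\begin{proof}
Suppose first that $\gamma_H\le1$. For every chain $x$,
\[
\ip{x_h}{\bar\Delta^t_h}=r(x_{h-1},\cD_t)-r(x_h,\cD_t)+\delta_{h-1}.
\]
Let $\Gamma=\sum_h\gamma_h\delta_{h-1}$. Telescoping and \eqref{eq:mix} give, respectively,
\begin{align*}
\sum_h\ip{x_h}{\bar\Delta^t_h}&=r(a_0,\cD_t)-r(x_H,\cD_t)+\sum_h\delta_{h-1},\\
\sum_h\gamma_h\ip{x_h}{\bar\Delta^t_h}&=r(\hat x,\cD_t)-r(x_H,\cD_t)+\Gamma.
\end{align*}
Substitute these identities on both sides of Lemma~\ref{lem:residual}. The terms $r(x^t_H,\cD_t)$ cancel, and we obtain
\begin{equation}\label{eq:main}
\E\sum_t\big(2r(y_H,\cD_t)-r(\hat y,\cD_t)-r(\hat x^t,\cD_t)\big)\le2\Gamma T+12\sum_h\frac{N_h}{\gamma_h}.
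\end{equation}
The average $\bar\cD=\frac1T\sum_t\cD_t$ is $\sigma$-smooth. Let $y_H$ be the point mass on the best action in $C_H$ for $\bar\cD$. Then $r(y_H,\bar\cD)\ge\opt(\bar\cD)-\delta_H$. Also $r(\hat y,\bar\cD)\le\opt(\bar\cD)$, because $\hat y$ is a mixture of actions. So the left-hand side of \eqref{eq:main} is at least $R_T-2\delta_HT$. The right-hand side equals
\[
\sum_h\Big(4T\gamma_h\delta_h+\frac{12N_h}{\gamma_h}\Big)=8\sqrt3\sum_h\sqrt{T\delta_hN_h},
\]
and $8\sqrt3<14$.

If $\gamma_H>1$, let $k\le H$ be the first level with $3N_k>T\delta_k$, and run the algorithm with depth $k-1$. The first term of its bound is $4\delta_kT<4\sqrt{3T\delta_kN_k}$, which is covered by the $k$-th term of the claimed sum.
\end{proof}

\begin{theorem}[Upper Bound]\label{thm:upper}
Let $p\ge2$, $T\ge 2$ and $\sigma\in(0,1/2]$. Suppose that a decision problem satisfies $n_{\sigma/2}(\delta)\le\delta^{-p}$ for all $\delta\in(0,1]$. Then \alg\ has regret $O(\eps_\star T)$ against every adaptive $\sigma$-smooth adversary, with $\eps_\star$ as in \eqref{eq:rate}.
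\end{theorem}
\begin{proof}
The claim is trivial if $\eps_\star>1/4$. Otherwise choose $H$ with $2\eps_\star\le2^{-H}<4\eps_\star$. By Lemma~\ref{lem:complete},
\[
N_h=O\big(2^{p(h+1)}\log(1/\sigma)\big)=O\big(2^{p(h+1)}\eps_\star^{p+1}T\big).
\]
The $h$-th term in Theorem~\ref{thm:chain} is therefore $O(\eps_\star T)\cdot(2^{h+1}\eps_\star)^{(p-1)/2}$. The last factor grows geometrically in $h$, with ratio at least $\sqrt2$, and is at most $1$ for $h=H$.
\end{proof}

If $\cZ$ is finite and $\mu$ is uniform, then every point mass is $1/|\cZ|$-smooth. This gives the bound $O((T^p\log|\cZ|)^{1/(p+1)})$ for arbitrary sequences stated in the introduction.

\section{A Matching Lower Bound}

The hard problem has three parameters: a number $\tau\in\{\frac12,\frac14,\dots\}$, a number $J\in\{1,2,4,\dots\}$, and an integer $\ell\ge4$. The case $J=1$ corresponds to $\sigma=1/2$ and contains the main idea. Let
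\[
L=\log_2(J/\tau)\ge1,\qquad\tau_i=\min\{1,2^i\tau\}\quad\text{for }0\le i\le L.
\]
Thus $\tau_0=\tau$ and $\tau_L=1$. We describe losses in $[0,1]$; the reward is one minus the loss.

\xhdr{Secrets and Keys.} Take a complete binary tree with levels $0,\dots,L$, and number its leaves $1,\dots,2^L$ from left to right. A \emph{secret} $b$ assigns a block $b_k\in\{0,1\}^\ell$ to each leaf $k$. The \emph{key} $\kappa_u(b)$ of a node $u$ is the concatenation of
\begin{itemize}
\item the blocks in the subtree of the left sibling of $u$, if $u$ is a right child, and
\item the block of $u$ itself, if $u$ is a leaf.
\end{itemize}
If neither case applies, the key is empty. A key at level $i$ has at most $\ell2^{L-i+1}$ bits. Let $q_i=2^J$ for $i<L$, let $q_L=2$, and let $d_i=\lceil\ell2^{L-i+1}/\log_2q_i\rceil$. For $u$ at level $i$, we identify the possible keys of $u$ with distinct elements of $V_u=\F_{q_i}^{d_i}$. Since $2^L\tau=J$,
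\begin{equation}\label{eq:balance}
\tau_id_i\le2\ell+1\qquad\text{for every level }i.
\end{equation}

\xhdr{Outcomes.} The outcome space consists of a dummy point $\bot$ and, for each node $u$ at level $i$, a region $Z_u=\{u\}\times V_u\times\F_{q_i}$. The base measure gives mass $1/2$ to $\bot$ and spreads mass $2^{-i-1}/(L+1)$ uniformly on each region at level $i$. For $v\in V_u$, let
\[
B_u(v)=\{(u,x,\ip vx):x\in V_u\}\subseteq Z_u .
\]
Each of these sets is a $1/q_i$ fraction of $Z_u$. Two distinct ones share a $1/q_i\le1/2$ fraction of their points.

The family $\{B_u(v)\}_{v\in V_u}$ has VC dimension at most $d_i$. Indeed, among any $d_i+1$ points, the vector $x$ of one point is a linear combination of those of the others. If some set of the family contains all the points, then every set of the family that contains the others contains that one too.

\xhdr{Actions.} A \emph{spine} is a path from the root to some node, or the empty path. Given a spine, a node is \emph{open} if it lies on the spine or in the subtree of the left sibling of a spine node. A node is on the \emph{frontier} if it is not open, and it is the root or has an open parent. For a nonempty spine, the frontier consists of the right siblings of spine nodes and the children of the last spine node. In all cases it has at most $L+1$ nodes.

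An action consists of a spine, a secret $b$, and a pair of distinct vectors $v_u,v'_u\in V_u$ for each frontier node $u$. Its loss on $\bot$ is $0$. Its loss on $z\in Z_u$, for $u$ at level $i$, is
\[
\begin{cases}
\tau_i\cdot\ind{z\notin B_u(\kappa_u(b))}&\text{if $u$ is open,}\\[2pt]
\frac15\tau_i\cdot\ind{z\notin B_u(v_u)\cap B_u(v'_u)}&\text{if $u$ is on the frontier,}\\[2pt]
0&\text{otherwise.}
\end{cases}
\]
The second line is the fee for skipping the subtree of $u$. We use two structural properties.
\begin{itemize}
\item[(P1)] If a right child is open, then the whole subtree of its left sibling is open.
\item[(P2)] The keys of the spine nodes determine the keys of all open nodes.
\end{itemize}
For (P1), an open right child either is on the spine or lies, together with its sibling, in a fully open subtree. For (P2), the keys on the spine contain the blocks of all open leaves, and by (P1) the key of an open node contains only such blocks.

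\begin{lemma}[The Online Problem Is Hard]\label{lem:hard}
Let $\sigma\le1/(J2^J)$ and $T\le J\ell/\tau^2$. For every algorithm there is an oblivious $\sigma$-smooth adversary that forces $R_T\ge\tau T/(80(L+1))$.
\end{lemma}
\begin{proof}
Let $m=\tau/(4(L+1))$, and draw a secret $b$ uniformly at random. Split time into phases $k=1,\dots,2^L$ of $\ell/(8m)$ rounds each. This length is an integer, and the phases cover $J\ell(L+1)/(2\tau^2)\ge T$ rounds.

In phase $k$ the adversary plays the following distribution $\cD_{k,b}$. For each level $i$, with probability $m/\tau_i$, it draws a uniform point of $B_u(\kappa_u(b))$, where $u$ is the level-$i$ node on the path from the root to leaf $k$. These probabilities sum to at most $1/4$, and the remaining mass goes to $\bot$. The density of $\cD_{k,b}$ is at most $2$ at $\bot$ and at most $q_i2^i\tau/(2\tau_i)\le J2^J/2$ at level $i$. So $\cD_{k,b}$ is $\sigma$-smooth. The action with secret $b$ whose spine ends at the last leaf has all nodes open, and it has loss $0$ in every phase.

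We claim that in phase $k$, any action whose $k$-th block differs from $b_k$ has expected loss at least $m/10$. If leaf $k$ is open, the action uses a wrong key there and loses at least $m/2$. Otherwise, some node $u$ on the path to leaf $k$ is on the frontier. One of $v_u,v'_u$ differs from $\kappa_u(b)$, so the action loses at least $\frac m{\tau_i}\cdot\frac{\tau_i}5\cdot\frac12=m/10$ on $Z_u$.

Now fix a round $t$ of phase $k$ and condition on $b_1,\dots,b_{k-1}$. Let $\hat b$ be the $k$-th block of the action $a_t$, and let $X$ count the earlier outcomes in the region of leaf $k$. Then $\E X\le\ell/8$, so $\Pr(X>\ell/2)\le1/4$.

Up to round $t$, the block $b_k$ affects only the outcomes in that region, and later blocks affect nothing. Let $Q$ be the law of the interaction up to the choice of $a_t$ when those outcomes are instead uniform on the whole region. Then $Q$ does not depend on $b_k$. Since $q_L=2$, the true law given $b_k$ has density at most $2^X$ with respect to $Q$. Hence
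\[
\Pr(\hat b=b_k,\ X\le\ell/2)\le2^{-\ell}\sum_{w\in\{0,1\}^\ell}2^{\ell/2}\,Q(\hat b=w)=2^{-\ell/2}\le\frac14 .
\]
So $\hat b\ne b_k$ with probability at least $1/2$, and the learner loses at least $m/20$ per round on average over $b$. Some fixed $b$ therefore forces $R_T\ge mT/20$.
\end{proof}

For the i.i.d.\ analysis we use the following theorem of \citet{LLS01}, in the form given by \citet{HS11}.

\begin{fact}[Relative Approximations]\label{fact:relative}
There is an absolute constant $C$ with the following property. Let $\mathcal S$ be a family of subsets of a finite set, with VC dimension at most $d$. Let $\cD$ be a distribution and $\xi,\rho,\beta\in(0,1]$. Let $\hat\cD$ be the empirical distribution of at least $\frac C{\xi^2\rho}\big(d\log\frac e\rho+\log\frac1\beta\big)$ samples from $\cD$. Then, with probability at least $1-\beta$, all $S\in\mathcal S$ satisfy $|\hat\cD(S)-\cD(S)|\le\xi\max\{\cD(S),\rho\}$.
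\end{fact}

\begin{lemma}[The I.I.D.\ Problem Is Easy]\label{lem:easy}
We have $n_0(\delta)=0$ for $\delta\ge\tau$, and $n_0(\delta)\le C_0L^3\ell\tau/\delta^2$ for $\delta<\tau$, where $C_0$ is an absolute constant.
\end{lemma}
\begin{proof}
An action with the empty spine has loss at most $\tau/5$ on every outcome. This proves the first claim. Now let $\delta<\tau$, let $\cD$ be any distribution, and write $\loss(a)$ for the expected loss under $\cD$. Set
\[
\theta=\frac\delta{10(L+1)},\qquad\xi=\frac\theta\tau\le\frac1{20}.
\]
Say that an estimate $\hat e$ of a number $e\ge0$ is \emph{accurate} if $|\hat e-e|\le\xi e+\theta$. If all the numbers in a finite family have accurate estimates, then the one with the smallest estimate is at most
\begin{equation}\label{eq:erm}
\frac{(1+\xi)e_{\min}+2\theta}{1-\xi}\le(1+3\xi)\,e_{\min}+3\theta,
\end{equation}
where $e_{\min}$ is the smallest number in the family.

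\emph{Step 1: estimation.} For $u$ at level $i$ and $v,v'\in V_u$, define
\[
e_u(v,v')=\tau_i\,\cD\big(Z_u\setminus(B_u(v)\cap B_u(v'))\big),\qquad e_u(v)=e_u(v,v),\qquad f_u=\tfrac15\min_{v\ne v'}e_u(v,v').
\]
Thus $e_u(v)$ is the cost of opening $u$ with key $v$, and $f_u$ is the smallest fee for skipping it. Let $\hat e_u$ be the empirical version of $e_u$ on a first sample.

Pairwise intersections increase the VC dimension by at most a constant factor \citep{BEHW89}, so the sets in the definition of $e_u$ form a family of VC dimension $O(d_i)$. Apply Fact~\ref{fact:relative} at each node, with $\rho=\tau/\tau_i\ge2^{-L}$ and $\beta=2^{-L-1}/6$. By \eqref{eq:balance}, a sample of size $O(\ell L/(\xi^2\tau))$ makes all the estimates $\hat e_u(v,v')$ accurate with probability at least $5/6$. We assume this event from now on.

\emph{Step 2: the learner.} At each node $u$, the learner computes a minimizer $\hat v_u$ of $\hat e_u(v)$ and a pair of distinct vectors minimizing $\hat e_u(v,v')$. For each spine, it looks for a secret whose key is $\hat v_u$ at every spine node $u$. If one exists, it forms a \emph{candidate} from the spine, one such secret, and the computed pairs. There are at most $2^{L+1}$ candidates, and the learner outputs the empirically best one on a second sample.

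By Bernstein's inequality, a second sample of size $O(L/(\xi^2\tau))$ makes the empirical losses of all candidates accurate with probability at least $5/6$. We assume this event as well. The total sample size is $O(\ell L/(\xi^2\tau))=O(L^3\ell\tau/\delta^2)$.

\emph{Step 3: a node worth opening reveals its key.} Let $a^\star$ be an optimal action and $b^\star$ its secret. Note that $\loss(a^\star)\le\tau/5$. Call a node $u$ \emph{clear} if it is open in $a^\star$ and
\[
f_u>e_u(\kappa_u(b^\star))+\theta .
\]
Let $u$ be clear, $v=\kappa_u(b^\star)$ and $v'\ne v$. A union bound gives $e_u(v)+e_u(v')\ge e_u(v,v')\ge5f_u$, so $e_u(v')>4e_u(v)+5\theta$. Therefore
\[
\hat e_u(v')\ge\tfrac12e_u(v')-\theta>2e_u(v)+\theta\ge\hat e_u(v).
\]
Hence $\hat v_u=\kappa_u(b^\star)$ at every clear node.

\emph{Step 4: a good candidate.} Build a spine as follows. If the root is not clear, take the empty spine. Otherwise start at the root, and repeatedly move to the right child if it is clear, or else to the left child if that is clear. Stop when there is no clear child.

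All nodes of this spine are clear, and no node of its frontier is. By Step 3 the spine has a candidate $a$, and by (P2) this candidate uses the key $\kappa_u(b^\star)$ at each of its open nodes. Let $c_u$ be the contribution of the region $Z_u$ to $\loss(a^\star)$. We compare the two actions region by region.
\begin{itemize}
\item If $u$ is open in $a$, then it is open in $a^\star$, by the definition of clear nodes and (P1). So $a$ pays exactly $c_u$ on $Z_u$.
\item If $u$ is on the frontier of $a$, then it is the root or its parent is open in $a^\star$. So in $a^\star$ it is either on the frontier, or open and not clear. In both cases $f_u\le c_u+\theta$. By \eqref{eq:erm}, $a$ pays at most $(1+3\xi)f_u+\theta\le(1+3\xi)c_u+3\theta$ on $Z_u$.
\item On all other regions $a$ pays nothing.
\end{itemize}
Summing, and using $3\xi\,\loss(a^\star)\le\theta$, we get
\[
\loss(a)\le\loss(a^\star)+4(L+1)\theta\le\tau .
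\]
By \eqref{eq:erm} once more, the output has loss at most $\loss(a)+6\theta\le\loss(a^\star)+\delta$.
\end{proof}

\begin{theorem}[Lower Bound]\label{thm:lower}
Let $p\ge2$, $T\ge2$ and $\sigma\in(0,1/2]$. There is a decision problem with finitely many actions and outcomes such that:
\begin{itemize}
\item[(i)] $n_0(\delta)\le\delta^{-p}$ for all $\delta\in(0,1]$;
\item[(ii)] for every algorithm and every horizon $T'\le T$, some oblivious $\sigma$-smooth adversary forces $R_{T'}=\Omega(\eps_\star T'/\log^4T)$, with $\eps_\star$ as in \eqref{eq:rate}.
\end{itemize}
\end{theorem}
\begin{proof}
Let $J$ be the largest power of two with $J2^J\le1/\sigma$ and $J\le T$. Then $J\ge\frac14\min\{T,\log(1/\sigma)\}$. Let $K=C_1\log_2^3T$ for an absolute constant $C_1\ge1$ to be fixed. Let $\tau$ be the largest power of $1/2$ with
\[
\tau\le\frac1{8K}\Big(\frac JT\Big)^{1/(p+1)},
\]
and set $\ell=\lfloor\tau^{1-p}/K\rfloor$. Since $\tau^{1-p}\ge1/\tau\ge8K$, we have $\ell\ge8$ and $\ell\ge\tau^{1-p}/(2K)$. Moreover,
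\[
L\le\log_2(16KT^2)\le(\log_2(16C_1)+5)\log_2T,
\]
so $C_0L^3\le K$ once $C_1$ is large enough.

For $\delta<\tau$, Lemma~\ref{lem:easy} now gives $n_0(\delta)\le K\ell\tau/\delta^2\le\tau^{2-p}\delta^{-2}\le\delta^{-p}$. For $\delta\ge\tau$ it gives $n_0(\delta)=0$. This proves (i).

For (ii), we have $J\ell/\tau^2\ge J\tau^{-p-1}/(2K)\ge T$, so Lemma~\ref{lem:hard} applies at every horizon $T'\le T$. It gives average regret at least $\tau/(80(L+1))$, where $\tau=\Omega(\eps_\star/\log^3T)$ and $L=O(\log T)$.
\end{proof}

The problem in Theorem~\ref{thm:lower} depends on $T$. A weighted product removes this dependence.

\begin{corollary}[One Problem for All Horizons]\label{cor:single}
There is a decision problem with $n_0(\delta)=O(\delta^{-2}\log(2/\delta))$ whose minimax regret against oblivious $1/2$-smooth adversaries is $\Omega(T^{2/3}/\log^6T)$ for all $T\ge2$.
\end{corollary}
\begin{proof}
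For $j\ge1$, take the problem of Theorem~\ref{thm:lower} with $p=2$, $\sigma=1/2$ and horizon $2^j$, and call its reward $r_j$. Form the products of the action sets, the outcome spaces and the base measures. Use the reward $\sum_jr_j/(j(j+1))$.

To reach accuracy $\delta$, it is enough to solve the first $\lceil2/\delta\rceil$ coordinates to accuracy $\delta/2$, each with failure probability at most $\delta/9$. The same $O(\delta^{-2}\log(2/\delta))$ samples serve all of them.

At horizon $T$, the adversary plays the hard sequence in coordinate $j=\lceil\log_2T\rceil$ and, independently, the base measure in all other coordinates. This is $1/2$-smooth. The other coordinates carry no information and contribute nonnegative regret, so the regret is $\Omega(j^{-2}\cdot T2^{-j/3}j^{-4})$.
\end{proof}

\section{An Application to Bilateral Trade}

We follow the model of \citet{DDFS26}. An outcome is a pair of seller and buyer valuations $v=(v_s,v_b)\in[0,1]^2$, and $\mu$ is the Lebesgue measure. An action is a dominant-strategy incentive compatible and individually rational mechanism. It is described by a closed region $A\subseteq[0,1]^2$ that contains the left and top sides of the square, and contains every point north-west of any of its points. If $v\in A$, the buyer pays $\min\{y:(v_s,y)\in A\}$, the seller receives $\max\{x:(x,v_b)\in A\}$, and the profit is the difference. Otherwise the profit is $0$. We take $r=(1+\text{profit})/2$.

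We use Lemma~2 of \citet{DDFS26}. For $\rho$ a power of $1/2$, replace $A$ by the union of the tiles of the $\rho$-grid that it contains, together with the two sides. Then the expected profit under any $\sigma$-smooth distribution changes by at most $6\rho/\sigma$. We then enlarge the grid region to a staircase with few corners, an idea used in the i.i.d.\ setting by \citet{ABDF24} and \citet{DDFS25}.

\begin{lemma}\label{lem:trade}
In bilateral trade, $N_\sigma(2\delta)\le\frac2\delta\log\frac{13}{\sigma\delta}$ whenever $\delta\le1$ is a power of $1/2$.
\end{lemma}
\begin{proof}
Fix a region $A$. Intersecting it with $\{v_s\le v_b\}$ never lowers the profit: the removed trades have negative profit, and the remaining ones get weakly better prices. So assume $A\subseteq\{v_s\le v_b\}$. Round $A$ to the $\rho$-grid, where $\rho$ is the power of $1/2$ in $(\sigma\delta/12,\sigma\delta/6]$. This costs at most $\delta$ in expected profit. Now $A$ is the set of points weakly north-west of a monotone grid path from $(0,0)$ to $(1,1)$.

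For $0\le j\le2/\delta$, let $(x_j,y_j)$ be the grid point on the path with $x_j+y_j=j\delta$, and define
\[
A'=\bigcup_{0\le j<2/\delta}[0,x_{j+1}]\times[y_j,1]\ \supseteq\ A .
\]
There are at most $(1+1/\rho)^{2/\delta}$ regions of this form. We show that at every $v$ the profit of $A'$ is at least that of $A$ minus $2\delta$. The total loss in reward is then at most $3\delta/2<2\delta$, which proves the lemma.

Suppose $v\in A$. Under $A'$ the buyer pays $y_j$ for some $j$ with $v_s\le x_{j+1}$. Since $(v_s,y_{j+1})\in A$, the buyer pays at most $y_{j+1}\le y_j+\delta$ under $A$. Symmetrically, the seller receives at most $\delta$ more under $A'$ than under $A$.

Suppose $v\in A'\setminus A$. Then $x_j<v_s\le x_{j+1}$ and $y_j\le v_b<y_{j+1}$ for some $j$. The profit of $A'$ is $y_j-x_{j+1}\ge y_j-x_j-\delta\ge-\delta$, and that of $A$ is $0$.
\end{proof}

\begin{corollary}\label{cor:trade}
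For $T\ge2$ and $\sigma\in(0,1]$, profit maximization in bilateral trade admits regret $O(\sqrt{T\log(T/\sigma)}\,\log T)$ against every adaptive $\sigma$-smooth adversary.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:chain} with $H=\lceil\log_2T\rceil$. By Lemma~\ref{lem:trade}, $2^{-h}N_h=O(\log(T/\sigma))$ for all $h\le H$.
\end{proof}

The reduction in Theorem~2 of \citet{DDFS26} carries this bound over to the joint ads problem with an oblivious smooth adversary.

\section{Conclusion and Future Directions}

We have determined, up to a factor $\log^4T$, the regret against a smooth adversary that a sample complexity of $\delta^{-p}$ guarantees, for all $p\ge2$ and $\sigma\le1/2$. Learnability always transfers from i.i.d.\ data. The rate need not transfer, and the worst-case overhead in the number of rounds is $\log(1/\sigma)/\eps$. Bilateral trade avoids the factor $1/\eps$ because its complete sets have log-cardinality $\tilde O(1/\delta)$, far below its sample complexity.

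Several questions remain open. Our lower bound does not cover problems with fast rates, where $p<2$. Our reduction needs to know the base measure, and we do not know the overhead when it is unknown. Finally, our hard problem is built for the purpose, and it would be interesting to find a natural mechanism design problem with a polynomial gap between the two models.

\end{document}
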